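\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{id}[thm]{Identity}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Ramanujan's Product for the Entire\\ Rogers-Ramanujan Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On page 57 of the lost notebook, Ramanujan expands $\sum a^nq^{n^2}/(q;q)_n$ as an
infinite product whose $n$th factor contains a power series in $q^n$. Andrews proved
the formula for $0<q<1/4$. For general $0<q<1$, Ismail and Zhang showed that the power
series converges when $n$ is sufficiently large. We prove that its radius of
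convergence is exactly $1$ for every $0<q<1$, and that Ramanujan's formula holds
throughout this interval. The formula is also shown to hold for complex $q$ with
$0<|q|\le1/4$, and to fail for $-1<q\le-1/2$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Three approaches to Ramanujan's product}

Ramanujan~\cite[p.~57]{ram} recorded, without proof and without a range for $q$, the formula
\begin{equation}\label{ram}
\sum_{n=0}^\infty\frac{a^nq^{n^2}}{(1-q)\cdots(1-q^n)}
=\prod_{n=1}^\infty\left(1+\frac{aq^{2n-1}}{1-q^ny_1-q^{2n}y_2-q^{3n}y_3-\cdots}\right).
\end{equation}
Here the $y_j$ depend only on $q$. With $\psi(q)=\sum_{n\ge0}q^{n(n+1)/2}$, the first four are
\begin{equation}\label{four}
\begin{gathered}
y_1=\frac1{(1-q)\psi^2(q)},\qquad y_2=0,\qquad y_4=y_1y_3,\\
y_3=\frac{q+q^3}{(1-q^2)(1-q^3)}\,y_1-y_1^3\sum_{n=0}^\infty\frac{(2n+1)q^{2n+1}}{1-q^{2n+1}}.
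\end{gathered}
\end{equation}
The assertion is that one power series,
\[ Y(w)=1-y_1w-y_2w^2-y_3w^3-\cdots, \]
gives \emph{all} the zeros of the left side. It has been studied in three ways.

\begin{enumerate}
\item \emph{Polynomial approximation.} Andrews~\cite{and} proved (\ref{ram}) for
$0<q<1/4$ by locating the zeros of the Stieltjes-Wigert polynomials; see
also~\cite[Chapter 13]{ab}. Huber~\cite{hub} treated more general series.

\item \emph{Asymptotics.} Hayman~\cite{hay} proved, for $0<|q|<1$, that the $n$th zero
has an asymptotic expansion of the stated form as $n\to\infty$. The behavior of a
fixed zero as $q\to1^-$ was recently determined by Li~\cite{li}.

\item \emph{Theta function representations.} Ismail and Zhang~\cite{iz} proved that
the asymptotic series converges for the large zeros, so that $Y$ has a positive radius
of convergence. Related representations are given by Ismail~\cite{ism} and
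Morita~\cite{mor}.
\end{enumerate}

The first factor of (\ref{ram}) requires $Y(w)$ to converge at $w=q$. As $q\to1$, this
means convergence in almost the whole unit disc, which results about large zeros do not
supply. To our knowledge, the validity of (\ref{ram}) for $1/4\le q<1$ has remained
open, and the radius of convergence has not been determined. We settle both questions.

\begin{thm}\label{main}
Let $0<q<1$.
\begin{enumerate}
\item[(a)] The radius of convergence of $Y$ is exactly $1$. Moreover $Y$ has no zero in
$|w|<1$, $Y(w)\to0$ as $w\to1^-$, and $|y_j|\le16$ for all $j$.
\item[(b)] Formula (\ref{ram}) holds for all complex $a$, and every series on its right
side converges absolutely.
\end{enumerate}
\end{thm}

\subsection{Overview of this work}

The classical results that we need are collected in \S\ref{back}.

In \S\ref{coef} the power $q^n$ is replaced by a free variable $w$. This leads to an
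equation $\tau(x/w)=T(x)$, in which $\tau$ is a quotient of theta functions, $T$ is a
$q$-tangent, and $Y=w^2/x^2$. The reduction is essentially that of~\cite{iz}. The terminating
$q$-binomial theorem then gives the information about $T$ that is used later.

The problem is now to invert a multivalued function $w(x)$ on the whole unit disc.
This function is studied in \S\ref{wx}. The main step is Lemma~\ref{cut}, which shows
that certain arcs cannot enclose any of its branch points. The reason is that a circuit
around such points multiplies $w$ by a power of $q$, and this is incompatible with the
reality and spacing of the zeros in (\ref{ram}).

Theorem~\ref{main} is proved in \S\ref{pf}. Negative and complex $q$ are considered
in \S\ref{other}.

\section{Background Material}\label{back}

Except in Lemma~\ref{count}, \S\ref{twovar} and \S\ref{other}, we assume $0<q<1$.
We write $p=\sqrt q$ and $q^\Z=\{q^m:m\in\Z\}$. Meromorphic functions are regarded as
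maps to the Riemann sphere.

\subsection{$q$-Factorials}

Let $(a;q)_n=\prod_{m=0}^{n-1}(1-aq^m)$ for $0\le n\le\infty$, and let
$(a_1,\dots,a_r;q)_\infty$ denote the product of the $(a_i;q)_\infty$. The following
formulas are the terminating $q$-binomial theorem, its limiting case, and Jacobi's triple product
identity~\cite[Chapter 1]{gr}:
\begin{gather}
\sum_{j=0}^n\frac{(q;q)_n}{(q;q)_j(q;q)_{n-j}}\,q^{j(j-1)/2}(-t)^j=(t;q)_n,\label{qbin}\\
\sum_{j=0}^\infty\frac{q^{j(j-1)/2}(-t)^j}{(q;q)_j}=(t;q)_\infty,\label{euler}\\
\sum_{m\in\Z}q^{m^2}(-t)^m=(q^2,qt,q/t;q^2)_\infty.\label{jtp}
\end{gather}

\subsection{A quotient of theta functions}

Define
\[
\theta_0(\eta)=\sum_{m\in\Z}(-1)^mq^{m^2}\eta^{2m},\qquad
\theta_1(\eta)=\sum_{m\in\Z}(-1)^mq^{(m+1/2)^2}\eta^{2m+1},\qquad
\tau=\frac{\theta_1}{\theta_0}.
\]
Both series satisfy $\theta_j(q\eta)=-q^{-1}\eta^{-2}\theta_j(\eta)$, and by (\ref{jtp})
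they have no common zero. If $k$ and $K$ are the modulus and quarter period belonging
to the nome $q$, then $\tau(e^{iv})=i\sqrt k\operatorname{sn}(2Kv/\pi)$. Put
\[ I=\{it:\sqrt k\le t\le1/\sqrt k\}. \]
The standard mapping properties of $\operatorname{sn}$ and Landen's transformation take the
following form; see \cite[Chapter VI]{neh} and \cite[Chapters 21, 22]{ww}.

\medskip\noindent\textbf{Properties of $\tau$.}
{\itshape
\begin{enumerate}
\item[(T1)] $\tau$ is a covering map from the half-plane $\re\eta>0$ onto the complement
of $I\cup-I$ in the sphere. Two points of the half-plane have the same image exactly
when their quotient lies in $q^\Z$. The positive imaginary axis is mapped onto $I$.
\item[(T2)] $\tau(1)=0$ and $\tau'(1)>0$. For $\eta>0$, $\tau(\eta)$ is real or infinite.
Elsewhere in the half-plane, $\im\tau(\eta)$ has the sign of $\im\eta$.
\item[(T3)] In the half-plane, $\tau(\eta)\in i\mathbb R\cup\{\infty\}$ exactly when
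$|\eta|\in p^\Z$, and $|\tau(\eta)|<1$ when $|\eta|=1$.
\item[(T4)] $\tau(p\eta)=-1/\tau(\eta)$, and
$\dfrac{1-k}{1+k}=\dfrac{(p;q)_\infty^4}{(-p;q)_\infty^4}$.
\end{enumerate}}

\subsection{The entire Rogers-Ramanujan function}

The left side of (\ref{ram}) is $A(-a)$, where
\[ A(z)=\sum_{n=0}^\infty\frac{q^{n^2}(-z)^n}{(q;q)_n}. \]
This function has order zero. By Hadamard's theorem it equals $\prod(1-z/z_n)$, taken
over its zeros. The next two lemmas are known (see \cite{ai} and \cite{hay}), and we
include their short proofs.

\begin{lem}\label{real}
The zeros of $A$ are positive and simple. In increasing order they satisfy $z_{n+1}>z_n/q$.
\end{lem}

\begin{proof}
We have $A(z)=A(qz)-qzA(q^2z)$. Since $A(0)=1$, it follows that $A(z)$ and $A(qz)$ have
no common zero. The functions $f_m(s)=sA(q^{m+1}s^2)/A(q^ms^2)$ satisfy
\[ 1/f_m(s)=1/s-q^{m+1}f_{m+1}(s),\qquad \lim_{m\to\infty}f_m(s)=s. \]
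If $\im s>0$, downward induction on $m$ gives $A(q^ms^2)\ne0$ and $\im f_m(s)>0$. Thus
the zeros of $A$ are positive, and the real meromorphic function $f_0$ maps the upper
half-plane into itself. Its zeros and poles are therefore simple and alternate, which
gives $z_1<z_1/q<z_2<z_2/q<\cdots$.
\end{proof}

\begin{lem}\label{count}
Let $0<|q|<1$. For all large $N$, the function $A$ has exactly $N$ zeros in $|z|<|q|^{-2N}$.
\end{lem}

\begin{proof}
Uniformly on $|t|=1$,
\[
(q;q)_\infty\,q^{N^2}(-t)^{-N}A(q^{-2N}t)=\sum_{m\ge-N}q^{m^2}(-t)^m(q^{N+m+1};q)_\infty
\longrightarrow(q^2,qt,q/t;q^2)_\infty .
\]
The limit has no zero on this circle and has winding number $0$. The argument principle
completes the proof.
\end{proof}

\section{Ramanujan's Coefficients}\label{coef}

\subsection{A two-variable generalization}\label{twovar}

For $0<|q|<1$ and $Y\ne0$, let
\[ F(Y,w)=\sum_{m\in\Z}q^{m^2+m}(-Y)^m(wq^{m+1};q)_\infty . \]
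If $w=q^n$, the terms with $m<-n$ vanish, and a shift of the index gives
\begin{equation}\label{spec}
F(Y,q^n)=(q;q)_\infty\,q^{n^2-n}(-Y)^{-n}A(q^{1-2n}Y).
\end{equation}
By (\ref{jtp}), $F(Y,0)=(q^2,q^2Y,1/Y;q^2)_\infty$ has a simple zero at $Y=1$. Hence there is
a unique function
\[ Y(w)=1-\sum_{j\ge1}y_jw^j, \]
holomorphic near $0$, with $F(Y(w),w)=0$. For large $n$, (\ref{spec}) shows that
$Y(q^n)$ is the only $Y$ near $1$ for which $q^{1-2n}Y$ is a zero of $A$. So these $y_j$
are the only coefficients for which (\ref{ram}) can hold. We check in \S\ref{first}
that they agree with (\ref{four}).

\subsection{Identities}

Define the entire functions
\[
C(x)=\sum_{m\ge0}\frac{(-1)^mq^{m^2}x^{2m}}{(q;q)_{2m}},\qquad
S(x)=\sum_{m\ge0}\frac{(-1)^mq^{(m+1/2)^2}x^{2m+1}}{(q;q)_{2m+1}},
\]
and put
\[ T=S/C,\qquad \Delta(x,\eta)=\theta_0(\eta)S(x)-\theta_1(\eta)C(x). \]

\begin{id}[cf.\ Ismail and Zhang~\cite{iz}, Morita~\cite{mor}]
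We have
\begin{equation}\label{conn}
F(\eta^{-2},w)=q^{-1/4}\eta\,\Delta(w\eta,\eta).
\end{equation}
In particular,
\begin{equation}\label{connA}
(q;q)_\infty A(q/x^2)=q^{-1/4}x\,\Delta(x,x).
\end{equation}
\end{id}

\begin{proof}
Expand $(wq^{m+1};q)_\infty$ by (\ref{euler}), with index $j$, and put $l=-(2m+j+1)$. This gives
\[
F(\eta^{-2},w)=q^{-1/4}\eta\sum_{\substack{j\ge0,\ l\in\Z\\ j+l\ \mathrm{odd}}}
(-1)^{(j-l-1)/2}\,q^{(j^2+l^2)/4}\,\frac{\eta^l(w\eta)^j}{(q;q)_j}.
\]
Separating odd and even $j$ gives (\ref{conn}). For (\ref{connA}), take $w=1$ and use (\ref{spec}).
\end{proof}

The functions $C$ and $S$ are known $q$-analogs of the cosine and sine. Product formulas
of the following kind occur in the work of \v Stampach~\cite{sta}.

\begin{id}
For all complex $x$ and $u$,
\begin{align}
C(x)C(u)+S(x)S(u)&=\sum_{j\ge0}\frac{p^{j^2}}{(q;q)_{2j}}
\prod_{m=1}^j(x-p^{2m-1}u)(u-p^{2m-1}x),\label{cos}\\
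S(x)C(u)-C(x)S(u)&=q^{1/4}(x-u)\sum_{j\ge0}\frac{p^{j^2+j}}{(q;q)_{2j+1}}
\prod_{m=1}^j(x-q^mu)(u-q^mx).\label{sin}
\end{align}
\end{id}

\begin{proof}
Note that $C(x)+iS(x)=\sum_{n\ge0}q^{n^2/4}(ix)^n/(q;q)_n$. By (\ref{qbin}), the part of total
degree $n$ in $(C(x)+iS(x))(C(u)-iS(u))$ is
\[
i^n\sum_{j=0}^n\frac{q^{((n-j)^2+j^2)/4}\,x^{n-j}(-u)^j}{(q;q)_j(q;q)_{n-j}}
=\frac{i^nq^{n^2/4}}{(q;q)_n}\prod_{m=0}^{n-1}\bigl(x-uq^{m-(n-1)/2}\bigr).
\]
Pair the factors with indices $m$ and $n-1-m$, and separate even and odd $n$.
\end{proof}

\begin{obs}\label{Tprop}
Setting $u=px$ in (\ref{cos}) gives
\begin{equation}\label{cas}
C(x)C(px)+S(x)S(px)=1.
\end{equation}
So $C$ and $S$ have no common zero, and $\Delta(x,\eta)=0$ is equivalent to
$\tau(\eta)=T(x)$. Setting $u=\bar x$ in (\ref{sin}) makes every product nonnegative.
Hence $T$ maps the upper half-plane into itself. Finally, (\ref{connA}) and
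Lemma~\ref{real} show that, for $x\ne0$,
\begin{equation}\label{fix}
T(x)=\tau(x)\quad\Longleftrightarrow\quad A(q/x^2)=0\quad\Longrightarrow\quad x\text{ is real}.
\end{equation}
\end{obs}

\begin{obs}
Shifting the index as in Lemma~\ref{count}, we find that
\begin{equation}\label{Clim}
(-1)^nq^{n^2}\xi^{-2n}(q;q)_\infty\bigl(C(q^{-n}\xi),\,S(q^{-n}\xi)\bigr)
\longrightarrow\bigl(\theta_0(\xi),\,\theta_1(\xi)\bigr)
\end{equation}
as $n\to\infty$, locally uniformly for $\xi\ne0$. Therefore
\begin{equation}\label{Tlim}
T(q^{-n}\xi)\longrightarrow\tau(\xi)
\end{equation}
locally uniformly in the spherical metric.
\end{obs}

\subsection{The first four coefficients}\label{first}

Put $\sigma=\eta-\eta^{-1}$. From (\ref{jtp}) and Gauss's formula
$\psi(q)=(q^2;q^2)_\infty/(q;q^2)_\infty$ we obtain
\[
\tau(\eta)=q^{1/4}\psi^2(q)\bigl(\sigma+L\sigma^3+O(\sigma^5)\bigr),\qquad
L=\sum_{n\ge1}\frac{(-1)^{n-1}q^n}{(1-q^n)^2}=\sum_{n\ge0}\frac{(2n+1)q^{2n+1}}{1-q^{2n+1}}.
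\]
Directly from the definition,
\[ T(x)=\frac{q^{1/4}}{1-q}\left(x+\frac{q+q^3}{(1-q^2)(1-q^3)}\,x^3+O(x^5)\right). \]
So $\tau(\eta)=T(x)$ gives $\sigma=b_1x+b_3x^3+O(x^5)$, where $b_1$ and $b_3$ are Ramanujan's
expressions for $y_1$ and $y_3$. Put $x=w\eta$ and $Y=\eta^{-2}$, and divide by $\eta$. The result is
\[ 1-Y=b_1w+b_3w^3/Y+O(w^5), \]
which yields all four formulas in (\ref{four}).

\section{The Function $w(x)$}\label{wx}

\subsection{Branches}

Suppose that $T(x)\notin I\cup-I$. By (T1), the equation $\tau(\eta)=T(x)$ has a holomorphic
solution $\eta(x)$ with $\re\eta>0$ near this point, unique up to a factor in $q^\Z$. We call
\[ w(x)=x/\eta(x) \]
a \emph{branch} of $w$. Branches can be continued along any path on which $T$ avoids
$I\cup-I$, and the continuation is single-valued on simply connected sets. The value
$|w(x)|$ is well defined modulo $q^\Z$. No branch is constant, since otherwise $T(qx)=T(x)$
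identically, whereas $T'(0)\ne0$.

The \emph{principal branch} is the one with $\eta(0)=1$. It satisfies $w(x)=x+O(x^2)$, with
real coefficients. If $x(w)$ is its local inverse, then by (\ref{conn}),
\begin{equation}\label{Yx}
Y(w)=w^2/x(w)^2 .
\end{equation}

\subsection{The unit disc}

\begin{lem}\label{disc}
For $|x|\le1$ we have $T(x)\notin I\cup-I$, so the principal branch is defined on this
disc. There it satisfies $|w(x)|=|x|$ if $\re x=0$, and $|w(x)|\ge|x|$ if $\re x\le0$.
\end{lem}

\begin{proof}
Put $\rho_j=(p;q)_j^2/(-p;q)_j^2$ and $\mu_j=p^{j^2}(p;q)_j^2/(q;q)_{2j}$. The sequence $\rho_j$
decreases from $1$ to a limit $\rho>0$. If $T(x)\in I\cup-I$, then $S^2+\lambda C^2$ vanishes at
$x$ for some $\lambda\in[k,1/k]$. Put $s=(\lambda-1)/(\lambda+1)$, so that $|s|\le\rho^2$ by (T4).
By (\ref{cos}) with $u=\pm x$,
\[
\frac{2(S^2+\lambda C^2)}{1+\lambda}=(C^2+S^2)+s(C^2-S^2)=\sum_{j\ge0}e_jx^{2j},
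\qquad e_j=\mu_j\Bigl(1+\frac{(-1)^js}{\rho_j}\Bigr)>0 .
\]
Fix $j\ge1$, and put $t=p^{2j-1}$, $r=\rho_j/\rho_{j-1}=(1-t)^2/(1+t)^2$ and $\delta=|s|/\rho_j$. Then
\begin{equation}\label{ratio}
\frac{\mu_j}{\mu_{j-1}}=\frac{t(1-t)^2}{(1-t^2)(1-qt^2)}<\frac t{(1+t)^2}=\frac{1-r}4 .
\end{equation}
Since $\delta\le\rho\le r$, we conclude that
\[ \frac{e_j}{e_{j-1}}<\frac{(1-r)(1+\delta)}{4(1-r\delta)}\le\frac14 . \]
Thus $\sum e_jx^{2j}/e_0$ lies within $1/3$ of $1$ for $|x|\le1$. This proves the first assertion.

On the imaginary diameter $T$ is purely imaginary. By (T3) and continuity, $|\eta(x)|=1$ there.

Since $\tau\ne\pm i$ in the right half-plane, there is a holomorphic function $\varphi$ on it with
$e^{2i\varphi}=(1+i\tau)/(1-i\tau)$ and $\varphi(1)=0$. By (T3), $\re\varphi(\eta)=0$ when $|\eta|=1$.
The function $\Phi(x)=\varphi(\eta(x))$ has derivative
\[ \Phi'=\frac{S'C-SC'}{C^2+S^2}. \]
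By (\ref{sin}), the numerator is $q^{1/4}\sum_jp^{j^2+j}(q;q)_j^2\,x^{2j}/(q;q)_{2j+1}$. The ratio of
its consecutive coefficients is the expression in (\ref{ratio}) with $t=q^j$, so it is less than
$1/4$. The denominator is the case $s=0$ above. Both therefore have argument less than
$\pi/4$ in absolute value, and $\re\Phi'>0$ on the disc.

Integrating horizontally from the imaginary diameter, we find $\re\Phi<0$, and hence
$|\eta|\ne1$, when $\re x<0$. As $\eta'(0)>0$, it follows that $|\eta|<1$ there.
\end{proof}

\subsection{The positive axis}

On the real axis $T$ is real or infinite. So the principal branch continues along
$(0,\infty)$, and it is positive there by (T2).

\begin{lem}\label{axis}
On $(0,\infty)$ the principal branch has the following properties.
\begin{enumerate}
\item[(a)] If $w(x)\in q^\Z$, then $w'(x)>0$.
\item[(b)] $w\bigl(\sqrt{q/z_n}\bigr)=q^n$ for all $n\ge1$.
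\item[(c)] $w(x)<1$ for all $x$, and $w(q^{-n})\to1$ as $n\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
If $w(px)=w(x)$, then $\eta(px)=p\eta(x)$, and (T4) gives $T(px)=-1/T(x)$. This contradicts
(\ref{cas}). Considering small $x$, we conclude that
\begin{equation}\label{mono}
w(px)<w(x)\qquad(x>0).
\end{equation}
Also, by (T1) and (\ref{fix}), $w(x)\in q^\Z$ if and only if $A(q/x^2)=0$.

(a) Let $w(x_0)=q^m$. If $w'(x_0)=0$, then $q^m\eta(x)=x+O((x-x_0)^2)$. Since
$\Delta(x,q^m\eta(x))$ vanishes identically, $\Delta(x,x)$ then has a multiple zero at $x_0$. This contradicts
(\ref{connA}) and Lemma~\ref{real}. If $w'(x_0)<0$, then by (\ref{mono}) the value $q^m$ is also
taken in $(px_0,x_0)$. This gives two zeros of $A$ with ratio in $(1,1/q)$, again contradicting
Lemma~\ref{real}.

(b) By (a), each level $q^m$ is crossed at most once, and only upward. For large $N$ we have
$q^{N+1}<w(q^{N+1/2})<q^N$. By Lemma~\ref{count}, exactly $N$ levels are crossed in
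$x>q^{N+1/2}$. They must be $q^N,q^{N-1},\dots,q$, in this order. This proves (b), and shows
that $w<1$.

(c) By (\ref{mono}) and (b), $w(q^{-n})$ increases to a limit $\ell\in(q,1]$. Since
$\tau(q\eta)=\tau(\eta)$, we have
\begin{equation}\label{wn}
\tau\bigl(1/w(q^{-n})\bigr)=T(q^{-n}).
\end{equation}
Now (\ref{Tlim}) gives $\tau(1/\ell)=\tau(1)$. Hence $\ell\in q^\Z$, and $\ell=1$.
\end{proof}

\subsection{The first quadrant}

Let $Q$ be the open first quadrant, and let $Q^*$ be its closure in the plane with $0$ removed.
By (T1) and (T2), the formula $\omega(\tau(\eta))=\arg\eta$ for $\eta\in Q^*$ defines a function
$\omega$ on the closed upper half-plane, including $\infty$. It is continuous, because $\tau$ maps
the compact set $\{\eta\in Q^*:q\le|\eta|\le1\}$ onto that half-plane. Define
\[ \alpha(x)=\arg x-\omega(T(x))\quad(x\in Q^*),\qquad X=\{x\in Q^*:T(x)\in I\}. \]

\begin{obs}\label{alpha}
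The function $\alpha$ is continuous on $Q^*$, is at most $\pi/2$, and has the following properties.
\begin{enumerate}
\item[(a)] Off $X$, we have $\alpha=\arg w$ for every branch $w$.
\item[(b)] On $X$, we have $\alpha(x)=\arg x-\pi/2$. So $\alpha\le0$ on $X$, and $\alpha<0$ on $X\cap Q$.
\item[(c)] $\alpha=0$ on the positive real axis. By Lemma~\ref{disc}, $\alpha>0$ on the segment
$(0,i]$. Since the principal branch is real with $w'(0)=1$, also $\alpha>0$ at all points of $Q$ near $0$.
\item[(d)] $\alpha(x)\to0$ as $x\to\infty$ in $Q^*$. Indeed, write $x=q^{-n}\xi$ with
$q\le|\xi|\le1$. Then $\alpha(x)=\omega(\tau(\xi))-\omega(T(q^{-n}\xi))$, and (\ref{Tlim}) applies.
\end{enumerate}
\end{obs}

We first show that the level curves of $|w|$ can be followed as long as $\alpha>0$.

\begin{lem}\label{lift}
Let $x_0\in Q^*$ with $t_0=\alpha(x_0)>0$, and let some branch take the value $re^{it_0}$ at $x_0$.
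Then there are $t_1\ge t_0$ and a simple path $\gamma:(0,t_1]\to Q^*$, with $\gamma(t_0)=x_0$, along which
this branch continues with
\[ w(\gamma(t))=re^{it}. \]
The point $\gamma(t_1)$ is on the imaginary axis, $\gamma(t)\in Q$ for $t<t_1$, and $\gamma$ is bounded away from $0$.
\end{lem}

\begin{proof}
Any path as in the statement has $\alpha(\gamma(t))=t$. So it is simple, and it avoids $X$ and the real axis.

It is also bounded away from $0$. To see this, take a small closed curve around $0$, not enclosing $x_0$, on which the
principal branch has a constant modulus not in $rq^\Z$. The path cannot meet this curve.

Next consider a point of the positive imaginary axis outside $X$. Near it $T$ is purely imaginary along the
axis, so $|\eta|$ is constant along the axis by (T3). Hence $\re(xw'/w)=1$ at the point.
If the path passes through it, then
\[ \frac{d}{dt}\arg\gamma(t)=\re\frac{w}{xw'}>0 \]
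there. Thus, as $t$ decreases, the path can leave the imaginary axis into $Q$, but it cannot reach
that axis from $Q$.

In suitable local coordinates a nonconstant holomorphic function is a power map. So the arc
$re^{it}$ can be lifted a short way in either direction from any point, even a critical point.
Take a maximal lift through $x_0$ in $Q$, and let $t$ tend to an end $t'>0$ of its parameter
interval. By Observation~\ref{alpha}(d), $\gamma(t)$ stays in a compact subset of $Q^*$. Each
cluster point $x$ satisfies $T(x)=\tau(xe^{-it'}/r)$, and the solutions of this equation are isolated.
Since the cluster set is connected, $\gamma(t)$ converges. At the limit $\alpha=t'>0$, so the limit is
neither real nor in $X$. By maximality it lies on the imaginary axis.

We have seen that this cannot happen for decreasing $t$, so the lift extends to all of $(0,t_0]$.
For increasing $t$ it must happen, because $\alpha\le\pi/2$.
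\end{proof}

\begin{lem}\label{cut}
Let $\gamma$ be a Jordan arc from $is$, where $0<s\le1$, to a point $x^*>0$. Suppose that its other
points lie in $Q$ and satisfy $\alpha>0$. Let $\Omega$ be the bounded domain which it cuts off from $Q$.
Then $\overline\Omega$ does not meet $X$, and the principal branch extends to $\overline\Omega$.

If moreover some branch has constant modulus along $\gamma$, then the principal branch satisfies $|w|=s$ on
$\gamma$. In particular $w(x^*)=s$.
\end{lem}

\begin{proof}
The set $X$ meets neither $\partial\Omega$ nor the unit disc. Suppose that the compact set $X\cap\Omega$ is
not empty. By Observation~\ref{alpha}(b), $\alpha\le-\epsilon_0$ on it for some $\epsilon_0>0$.

Off $X$ the function $\alpha$ is harmonic, with isolated critical points. Choose
$\epsilon\in(0,\epsilon_0)$ so that $-\epsilon$ is not a critical value. We have $\alpha\ge0$ on
$\partial\Omega\setminus\{0\}$ and near $0$. So $\{x\in\Omega:\alpha(x)=-\epsilon\}$ is a nonempty
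compact smooth curve, disjoint from $X$. It therefore has a closed component.

Continue a branch of $w$ once around this component. Its argument is constant and its derivative does not
vanish, so $|w|$ is strictly monotone. The branch thus returns multiplied by $q^m$ for
some integer $m\ne0$, and on the way $|w|$ takes a value in $q^\Z$. This gives a point
$x_\epsilon\in\Omega$ with
\[ \alpha(x_\epsilon)=-\epsilon,\qquad T(x_\epsilon)=\tau(e^{i\epsilon}x_\epsilon). \]

Let $\epsilon\to0$ along a sequence for which $x_\epsilon\to x_0\in\overline\Omega$. Then $x_0\ne0$ by
Observation~\ref{alpha}(c), and $T(x_0)=\tau(x_0)$. By (\ref{fix}), $x_0$ is positive, and the
principal branch has $w(x_0)\in q^\Z$. Lemma~\ref{axis}(a) gives $w'(x_0)>0$. Hence $\alpha>0$ at
all points of $Q$ near $x_0$, contradicting $\alpha(x_\epsilon)<0$.

So $\overline\Omega$ does not meet $X$. As it is simply connected, the principal branch extends to it.
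Along $\gamma$, any other branch is a constant multiple of this one, and $|w(is)|=s$ by
Lemma~\ref{disc}. This proves the last assertion.
\end{proof}

\section{Proof of Ramanujan's Formula}\label{pf}

\subsection{Convergence in the unit disc}

\begin{thm}\label{univ}
The local inverse $x(w)$ of the principal branch extends to a univalent function on $|w|<1$.
It satisfies $x(w(x))=x$ for all $x>0$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lift} to the principal branch at $x_0=i$. We obtain a path $\Gamma$ which starts at $i$,
runs in $Q$, and has $w=e^{it}$. As $t\to0$, its finite cluster points satisfy $T(x)=\tau(x)$.
By (\ref{fix}) they lie in a discrete subset of the positive axis. The cluster set in the sphere is
connected, so $\Gamma$ tends either to a point $x^*>0$ or to $\infty$. In the first case
Lemma~\ref{cut} gives $w(x^*)=1$, contrary to Lemma~\ref{axis}(c). So $\Gamma$ joins $i$ to $\infty$.
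It therefore separates, in $Q$, the positive real axis from the part of the imaginary axis above $i$.

Now let $r\in(q,1)$ not be a critical value of the principal branch on $(0,\infty)$. By
Lemma~\ref{axis}(c) there is a smallest $x_r>0$ with $w(x_r)=r$, and then $w'(x_r)>0$. The lift of
$re^{it}$ from $x_r$ therefore enters $Q$ as $t$ increases from $0$. By Lemma~\ref{lift} it continues to a
point $is$ with $s>0$. Call this arc $\gamma_r$. Since $r\notin q^\Z$, it does not meet $\Gamma$, and so $s<1$.

Lemma~\ref{cut} now shows that $s=r$, that the principal branch extends to the region cut off by $\gamma_r$, and that
$|w|=r$ on $\gamma_r$. Let $D_r$ be the Jordan domain bounded by $\gamma_r$, its complex
conjugate, and the semicircle $|x|=r$, $\re x\le0$. By reflection and Lemma~\ref{disc},
the principal branch is holomorphic on $\overline{D_r}$, and
\[ |w(x)|\ge r\qquad(x\in\partial D_r). \]
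Its only zero is the simple zero at $x=0$, because $w=x/\eta$. By Rouch\'e's theorem it
takes every value of modulus less than $r$ exactly once in $D_r$.

Thus $x(w)$ is holomorphic and univalent on $|w|<r$, and $x(w(x))=x$ for $0<x<x_r$.
Finally let $r\to1$. By Lemma~\ref{axis}(c), $x_r\to\infty$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{univ} and (\ref{Yx}), $Y$ is holomorphic and has no zero in $|w|<1$. For a
univalent function on the unit disc with $x(0)=0$ and $x'(0)=1$, Koebe's growth
theorem~\cite[Chapter V]{neh} states that $|x(w)|\ge|w|/(1+|w|)^2$. Hence $|Y(w)|\le16$,
and Cauchy's estimate gives $|y_j|\le16$.

By Lemma~\ref{axis}(b), $x(q^n)=\sqrt{q/z_n}$. That is,
\[ z_n=q^{1-2n}\,Y(q^n)\qquad\text{for every }n\ge1. \]
Substituting into $A(-a)=\prod(1+a/z_n)$ proves (b).

By Theorem~\ref{univ} and Lemma~\ref{axis}(c), $w(x)$ is an increasing bijection from $(0,\infty)$ to
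$(0,1)$. So (\ref{Yx}) gives $Y(w)\to0$ as $w\to1^-$.

It remains to show that $w=1$ is a singular point. Put $w_n=w(q^{-n})$, so that
$Y(w_n)\sim q^{2n}$. We have $\theta_1(q^{-n})=0$ and $|\theta_0(q^{-n})|=q^{-n^2}\theta_0(1)$.
Hence (\ref{connA}) gives $S(q^{-n})=O(q^{n^2})$, while (\ref{Clim}) gives
$1/C(q^{-n})=O(q^{n^2})$. By (\ref{wn}) and (T2),
\[ 1-w_n=O\bigl(T(q^{-n})\bigr)=O\bigl(q^{2n^2}\bigr). \]
If $Y$ were holomorphic at $1$, we would have $Y(w_n)=O(1-w_n)$, which contradicts
$Y(w_n)\sim q^{2n}$. The radius of convergence is therefore exactly $1$.
\end{proof}

\section{Other Values of $q$}\label{other}

For small complex $q$, a direct estimate suffices.

\begin{thm}
Formula (\ref{ram}) holds for all complex $q$ with $0<|q|\le1/4$.
\end{thm}

\begin{proof}
Let $|w|\le1/4$ and put $Y=(1-w)s$. From the definition of $F$,
\[
\frac{sF(Y,w)}{(wq;q)_\infty}=s-1+s\sum_{m\ge1}\frac{q^{m^2+m}(-Y)^m}{(wq;q)_m}
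-\sum_{m\ge1}\frac{q^{m(m+1)/2}}{(-Y)^m}\prod_{j=1}^m(q^j-w).
\]
On $|s-1|=1/2$, the leading terms of the two series on the right contribute at most $|s|^2/12$ and
$1/(6|s|)$. In each series the ratio of consecutive terms is at most $1/12$. Their total is thus at most
\[ \frac1{11}\Bigl(|s|^2+\frac2{|s|}\Bigr)\le\frac{17}{44}<\frac12 . \]
By Rouch\'e's theorem there is exactly one zero $s(w)$ in $|s-1|<1/2$. It is holomorphic
on a neighborhood of $|w|\le1/4$, and $s(0)=1$. So $Y(w)=(1-w)s(w)$ has radius of
convergence greater than $1/4$, and $3/8\le|Y(q^n)|\le15/8$ for $n\ge1$.

By (\ref{spec}), $q^{1-2n}Y(q^n)$ is a zero of $A$. It lies in the annulus
$|q|^{2-2n}<|z|<|q|^{-2n}$. By Lemma~\ref{count} these zeros are simple and there are no others.
Hadamard's theorem now gives (\ref{ram}).
\end{proof}

\begin{obs}
Formula (\ref{ram}) is false for $-1<q\le-1/2$. For real $q$ the $y_j$ are real, so (\ref{ram})
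would force all zeros of $A$ to be real. But the first two coefficients of $A$ give
\[
\sum_n z_n^{-2}=\frac{q^2}{(1-q)^2}-\frac{2q^4}{(1-q)(1-q^2)}=\frac{q^2(1+2q)}{1-q^2}\le0 .
\]
Thus Theorem~\ref{main}(b) does not extend to the whole disc $|q|<1$. We have not determined
the exact set of negative or complex $q$ for which (\ref{ram}) holds.
\end{obs}

\end{document}
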